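\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{{\cal P}}

\title{Increasing tight paths in edge-ordered hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A well-known question of Chv\'atal and Koml\'os asks how long an
increasing path must appear in every ordering of the edges of $K_n$.
We answer the corresponding question for tight paths in uniform
hypergraphs, up to the exponent of the logarithm. For every fixed
$r\ge3$, each edge ordering of the complete $r$-uniform hypergraph on
$n$ vertices has an increasing tight path of length
$\Omega(n/\log^3n)$, and some ordering has none longer than
$O(n/\log n)$. The lower bound extends to arbitrary hypergraphs in
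terms of their average codegree. We also treat rainbow paths, local
orderings and the associated Tur\'an problem.
\end{abstract}

\section{Introduction}

In 1971, Chv\'atal and Koml\'os \cite{CK} asked how long an increasing
trail, and how long an increasing path, one can find in every linear
ordering of the edges of $K_n$. The question about trails was soon
answered by Graham and Kleitman \cite{GK}: there is always an
increasing trail with $n-1$ edges, and for $n>5$ this is best
possible. A proof of the lower bound due to Friedgut (see \cite{Win})
puts a pedestrian on each vertex, calls out the edges in order, and
has the two pedestrians on the called edge change places. The average
pedestrian makes $n-1$ steps.

Paths are much harder, since a pedestrian may return to the same
vertices many times. Graham and Kleitman found increasing paths of
length about $\sqrt n$, and R\"odl \cite{Ro73} proved an analogous
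bound for all graphs in terms of the average degree. More than forty
years later Milans \cite{Mil} obtained $\Omega((n/\log n)^{2/3})$, and
then Buci\'c, Kwan, Pokrovskiy, Sudakov, Tran and Wagner \cite{BKP}
obtained $n/2^{O(\sqrt{\log n\log\log n})}$. In the other direction,
Calderbank, Chung and Sturtevant \cite{CCS} constructed orderings with
no increasing path longer than $(1/2+o(1))n$.

Here we study the question for $r$-uniform hypergraphs, or $r$-graphs.
A {\em tight path} of length $\ell$ is a sequence of distinct vertices
$v_1,\ldots,v_{\ell+r-1}$ in which every $r$ consecutive vertices form
an edge. It is {\em increasing} if these $\ell$ edges appear in
increasing order. Let $f_r(n)$ be the largest $\ell$ such that every
edge ordering of the complete $r$-graph $K_n^{(r)}$ has an increasing
tight path of length $\ell$. Tight paths in unordered hypergraphs are
well studied (see \cite{FJK}), and increasing paths in infinite
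hypergraphs were considered by Arman, Elliott and R\"odl \cite{AER}.
We know of no earlier estimates of $f_r(n)$ for $r\ge3$. The
pedestrians now stand on $(r-1)$-tuples, and this creates an
additional difficulty. It is not enough for a pedestrian to avoid its
earlier positions: it must avoid all the many positions that contain a
vertex it has left behind.

We prove that for every fixed $r\ge3$,
$$
\Omega\left(\frac{n}{\log^3n}\right)\le f_r(n)\le
O\left(\frac{n}{\log n}\right).
$$
Thus $f_r(n)=n/(\log n)^{\Theta(1)}$: a linear bound is false, but it
fails only by a polylogarithmic factor. We do not determine the
exponent of the logarithm. Both proofs are probabilistic and
self-contained.

Throughout, $\log$ denotes the logarithm to base 2. The shadow
$\partial H$ of an $r$-graph $H$ is the family of $(r-1)$-sets
contained in an edge, and the {\em average codegree} of $H$ is
$d(H)=r\,e(H)/|\partial H|$. In particular, $d(K_n^{(r)})=n-r+1$. All
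paths below are tight.

\section{Main result}

We start with the objects used in the lower bound. Let $H$ be an
$r$-graph with edges $e_1<\ldots<e_m$, and let $L$ be an integer such
that every increasing path of $H$ has length less than $2^L$.

A {\em state} is an ordering of a member of $\partial H$, so there are
$N=(r-1)!\,|\partial H|$ states. We regard the states as the paths of
length 0. The {\em end} of a path is the state formed by its last
$r-1$ vertices. Its {\em time} is the index of its last edge, or 0 if
it has no edges.

A {\em move} at time $t$ is an ordering $(v_1,\ldots,v_r)$ of $e_t$.
It goes from the state $(v_1,\ldots,v_{r-1})$ to the state
$(v_2,\ldots,v_r)$, and $v_r$ is its {\em new vertex}. There are
$r!\,m=d(H)N$ moves in all, and distinct moves from the same state
have distinct new vertices. Cyclic shifts partition the moves at time
$t$ into {\em orbits} of size $r$. The moves of an orbit permute $r$
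states cyclically, and different orbits at the same time involve
disjoint sets of states.

We work with a subfamily $\cP$ of the increasing paths, whose members
have short descriptions. For a path $P$ of length $\ell<2^L$ and for
$0\le j\le L$, let $P_j$ be the initial segment of $P$ of length
$2^j\lfloor\ell/2^j\rfloor$. Thus $P_0=P$, and $P_L$ is a state. For a
positive integer $\ell$, let $g(\ell)$ be the largest power of 2
dividing $\ell$. If $P$ has length $\ell\ge1$ and $g(\ell)=2^j$, we
call $P_{j+1}$ the {\em parent} of $P$. It has length $\ell-2^j$.

The family $\cP$ is defined by induction on the length. It contains
all paths of length 0. For $\ell\ge1$, take the increasing paths of
length $\ell$ whose parent is in $\cP$, and group together those with
the same parent and the same end. From each group put into $\cP$ one
path of smallest time. Finally, the {\em key of level $j$} of a path
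$P$ is the triple
$$
\kappa_j(P)=(\,j,\ \mbox{the length of }P_j,\ \mbox{the end of }P_j\,).
$$
We record three properties of this construction.
\begin{itemize}
\item[(a)] The number of possible keys is at most
$\sum_{j=0}^L2^{L-j}N<2^{L+1}N$.
\item[(b)] If $P\in\cP$, then each $P_j$ is in $\cP$ and is determined
by $\kappa_j(P),\ldots,\kappa_L(P)$. Indeed, $P_{j+1}$ is either $P_j$
or its parent, the key $\kappa_L(P)$ records $P_L$, and a member of
$\cP$ of positive length is determined by its parent, its length and
its end.
\item[(c)] Suppose that $P\in\cP$ has length $\ell$, and that adding
$e_t$ extends it to an increasing path with end $x'$. Let
$g(\ell+1)=2^j$. Then $\cP$ contains a path $Q$ of length $\ell+1$,
with end $x'$ and time at most $t$, such that
$\kappa_i(Q)=\kappa_i(P)$ for all $i>j$. Indeed, the parent of the
extended path is $P_{j+1}\in\cP$, and we take for $Q$ the path chosen
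from its group.
\end{itemize}

For the upper bound we need one more definition. Fix an integer
$J\ge1$. A {\em pattern} is a function $\beta$ from the nonempty
binary strings of length at most $J$ to $\{0,1\}$. A string $\sigma$
of length less than $J$, possibly empty, is {\em still} for $\beta$ if
$\beta(\sigma0)=\beta(\sigma1)$. Let $b$ be a function from the
strings of length less than $J$ to $\{0,1\}$. We say that $b$ {\em
fits} $\beta$ if there is a string $s_1\ldots s_J$ such that at least
$J/2$ of its $J$ proper prefixes are still, and
\begin{equation}\label{fit}
b(s_1\ldots s_{j-1})=\beta(s_1\ldots s_j)
\end{equation}
for all $1\le j\le J$.

The next lemma contains the two probabilistic facts we need. The first
is a version of the stability estimate behind the ``follow the
perturbed leader'' algorithm of Kalai and Vempala \cite{KV}.
Exponential shifts are used in a similar way by Miller, Peng and Xu
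\cite{MPX}. The second is a version of Kolmogorov's estimate for the
survival probability of a critical branching process.

\begin{lemma}\label{le1}
\begin{enumerate}
\item Let $I$ be a finite set, let $D>0$, and let $(X_i)_{i\in I}$ be
independent exponential random variables of mean 1. Let $a_i\le a_i'$
be elements of $\mathbb{R}\cup\{-\infty\}$, with at least one $a_i$
finite. Put $Y=\max_i(a_i+DX_i)$ and $Y'=\max_i(a_i'+DX_i)$. Then the
probability that the two maxima are attained at different indices is
at most $\E[Y'-Y]/D$.
\item For every pattern $\beta$, a uniformly random function $b$ fits
$\beta$ with probability at most $4/J$.
\end{enumerate}
\end{lemma}

\Proof 1) Both maximizers are almost surely unique. Fix $i$ with
$a_i'$ finite, and condition on all $X_h$ with $h\ne i$. Let $u\le u'$
be the maxima of $a_h+DX_h$ and of $a_h'+DX_h$ over $h\ne i$. Put
$$
\theta=\max\{u'-a_i',0\},\qquad \delta=a_i'-a_i\in[0,\infty].
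$$
Up to a null set, the event $W_i$ that $Y'$ is attained at $i$ is the
event $DX_i>\theta$. Given $W_i$, the variable $Z=DX_i-\theta$ is
exponential with mean $D$. If $Z>\delta$, then
$a_i+DX_i>a_i'+\theta\ge u$, so $Y$ is also attained at $i$. Moreover,
on $W_i$ we have
$$
Y'-Y=\min\{\delta,\ a_i'+DX_i-u\}\ge\min\{\delta,Z\}.
$$
An exponential variable $Z$ of mean $D$ satisfies
$\E\min\{\delta,Z\}=D(1-e^{-\delta/D})=D\Pr[Z\le\delta]$. Hence
$$
\E\left[(Y'-Y){\bf 1}_{W_i}\right]\ge
D\Pr[\,W_i\mbox{ holds and $Y$ is not attained at }i\,].
$$
Remove the conditioning and sum over $i$.

\smallskip
\noindent 2) For a string $\sigma$ of length at most $J$ and an
integer $q\ge0$, let $p(\sigma,q)$ be the probability that $\sigma$
extends to a string $s_1\ldots s_J$ which satisfies (\ref{fit}) for
all $j>|\sigma|$ and has at least $q$ still prefixes with lengths in
$[|\sigma|,J)$. This event depends only on the values of $b$ at
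strings beginning with $\sigma$. We show by downward induction on
$|\sigma|$ that $p(\sigma,q)\le 2/(q+2)$.

This is clear if $q=0$ or $|\sigma|=J$, so assume otherwise. If
$\sigma$ is not still, then exactly one $a\in\{0,1\}$ has
$\beta(\sigma a)=b(\sigma)$, and $p(\sigma,q)$ is the average of
$p(\sigma0,q)$ and $p(\sigma1,q)$. If $\sigma$ is still, then with
probability $1/2$ both values of $a$ satisfy this equality, and
otherwise neither does. The events for $\sigma0$ and $\sigma1$ are
independent of each other and of $b(\sigma)$. Therefore
$$
p(\sigma,q)\le\frac12\left(1-\Big(1-\frac{2}{q+1}\Big)^2\right)
=\frac{2q}{(q+1)^2}\le\frac{2}{q+2}\,.
$$
Now take for $\sigma$ the empty string and put $q=\lceil J/2\rceil$.
\qed

We can now state the result. Its first part, applied to $K_n^{(r)}$,
gives $f_r(n)=\Omega(n/\log^3n)$.

\begin{thm}\label{th1}
Let $r\ge3$.
\begin{enumerate}
\item Let $r\le k\le n$, and let $H$ be a nonempty edge-ordered
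$r$-graph on $n$ vertices with no increasing tight path of length $k$.
Then
$$
d(H)\le144\,r^2k\log^2k\,\log n\,.
$$
\item For all sufficiently large $n$, the edges of $K_n^{(r)}$ can be
ordered so that every increasing tight path has length at most
$33rn/\log n$.
\end{enumerate}
\end{thm}

In the first part we give the paths of $\cP$ random scores, and let
each state hold the best path that has reached it so far. A fixed set
of $2^j$ vertices can obstruct at most $2^j$ moves from a given state.
The scores are chosen so that the segment of length $2^j$ of the held
path changes rarely. Then few moves are obstructed, and the pedestrian
count applies to the others.

\medskip

\Proof 1) Put $L=\lceil\log k\rceil$, so that $r\le k\le2^L<2k$, and
let $N$ and $\cP$ be as above. Put $K=1+\ln(2^{L+1}N)$. Assign
independent exponential variables $X_\kappa$ of mean 1 to all possible
keys $\kappa$, and let $X^*$ be their maximum. By (a),
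\begin{equation}\label{max}
\E X^*\le K\qquad\mbox{and}\qquad\Pr[X^*>K]\le 1/e\,.
\end{equation}
The {\em score} of a path $P\in\cP$ of length $\ell$ is
$$
S(P)=2K\sum_{i=1}^{\ell}g(i)+\sum_{j=0}^L2^jX_{\kappa_j(P)}\,.
$$
Since $\sum_{i=1}^{2^L-1}g(i)=L2^{L-1}$, every score satisfies
\begin{equation}\label{range}
0\le S(P)\le KL2^L+2^{L+1}X^*.
\end{equation}
For a state $x$ and $0\le t\le m$, let $y(x,t)$ be the largest score
of a path in $\cP$ with end $x$ and time at most $t$. There is always
such a path, namely $x$ itself. By (b), distinct members of $\cP$ have
distinct sequences of keys, so almost surely the maximum is attained
by a unique path. We call it the {\em leader} and denote it by
$P(x,t)$. Note that $y(x,t)$ is nondecreasing in $t$.

\smallskip

We first show that the keys of high level change rarely. Let $C_j(x)$
be the number of $t\in\{1,\ldots,m\}$ with
$\kappa_j(P(x,t))\ne\kappa_j(P(x,t-1))$. Fix $x$, $j$ and $t$, and
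condition on the variables of all levels other than $j$. For a key
$\kappa$ of level $j$, let $a_\kappa$ be the maximum of
$S(P)-2^jX_\kappa$ over the paths $P\in\cP$ with end $x$, time at most
$t-1$ and $\kappa_j(P)=\kappa$. If there is no such path, put
$a_\kappa=-\infty$. Define $a'_\kappa$ in the same way with $t$ in
place of $t-1$. These numbers are fixed by the conditioning, and
$a_\kappa\le a'_\kappa$. Part 1 of Lemma \ref{le1} with $D=2^j$ gives,
after averaging,
$$
\Pr[\kappa_j(P(x,t))\ne\kappa_j(P(x,t-1))]\le
2^{-j}\,\E[y(x,t)-y(x,t-1)]\,.
$$
Summing over $t$ and using (\ref{max}) and (\ref{range}), we get
\begin{equation}\label{changes}
\E\,C_j(x)\le2^{-j}(L+2)K2^L.
\end{equation}

Call a move from $x$ at time $t$ {\em blocked} if its new vertex lies
on $P(x,t-1)$, and let $B(x)$ be the number of blocked moves from $x$.
Split the vertices of a path $P$ into the sets $V_L(P)=V(P_L)$ and
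$V_j(P)=V(P_j)\setminus V(P_{j+1})$, $0\le j<L$. Then
$|V_j(P)|\le2^j$ for every $j$. By (b), the times $0,\ldots,m$ can be
divided into at most $1+\sum_{i\ge j}C_i(x)$ intervals on each of
which $V_j(P(x,t))$ is constant. The moves from $x$ have distinct new
vertices, so each of these constant sets blocks at most $2^j$ of them.
It follows that
$$
B(x)\le\sum_{j=0}^L2^j\Big(1+\sum_{i=j}^LC_i(x)\Big)
\le2^{L+1}+\sum_{i=0}^L2^{i+1}C_i(x)\,.
$$
By (\ref{changes}), $\E B(x)\le2^{L+1}(1+(L+1)(L+2)K)$. Since
$1/2+1/e<1$, Markov's inequality and (\ref{max}) allow us to fix
values of the variables for which all leaders are unique, $X^*\le K$,
and
\begin{equation}\label{blocked}
\sum_xB(x)\le N2^{L+2}\big(1+(L+1)(L+2)K\big)\,.
\end{equation}

Now consider a move from $x$ to $x'$ at time $t$ which is not blocked.
Then $e_t$ extends the leader $P=P(x,t-1)$ to an increasing path with
end $x'$. Let $j$ and $Q$ be as in (c). In passing from $P$ to $Q$,
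the first term of the score grows by $2^{j+1}K$. Only keys of levels
at most $j$ can change, so the second term drops by at most
$(2^{j+1}-1)K$. Hence
\begin{equation}\label{gain}
y(x',t)\ge S(Q)\ge y(x,t-1)+K\,.
\end{equation}
Call an orbit {\em free} if none of its moves is blocked. Summing
(\ref{gain}) over a free orbit at time $t$, we see that the increments
$y(x,t)-y(x,t-1)$ at its $r$ states add up to at least $rK$. All
increments are nonnegative, and by (\ref{range}) their total over all
$x$ and $t$ is at most $N(L+2)K2^L$. So at most $N(L+2)2^L$ moves lie
in free orbits. At most $r\sum_xB(x)$ moves lie in the other orbits.
There are $d(H)N$ moves altogether, and (\ref{blocked}) yields
$$
d(H)\le(L+2)2^L+4r\big(1+(L+1)(L+2)K\big)2^L\le4r(L+2)^2K2^L.
$$
Finally, $2^L<2k$ and $L+2\le\log k+3\le3\log k$. Also $N\le n^{r-1}$,
so that $K\le1+\ln(4n^r)\le2r\log n$. The stated bound follows.

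\medskip

\noindent 2) Put $J=\lfloor\frac12\log n\rfloor$. For each vertex $v$
choose independently a uniformly random function $b_v$ from the binary
strings of length less than $J$ to $\{0,1\}$. For a pattern $\beta$,
let $U(\beta)$ be the set of vertices $v$ such that $b_v$ fits
$\beta$. By Part 2 of Lemma \ref{le1}, $|U(\beta)|$ is stochastically
dominated by a binomial variable with parameters $n$ and $4/J$. The
Chernoff bound gives $\Pr[|U(\beta)|>8n/J]\le e^{-4n/(3J)}$. There are
at most $2^{2^{J+1}}\le2^{2\sqrt n}$ patterns. Thus for large $n$ we
can fix the functions $b_v$ so that
\begin{equation}\label{small}
|U(\beta)|\le 8n/J\qquad\mbox{for every pattern }\beta\,.
\end{equation}
Give each edge $e$ of $K_n^{(r)}$ the label $s_1\ldots s_J$ defined
recursively by
$$
s_j=\sum_{v\in e}b_v(s_1\ldots s_{j-1})\pmod 2\,.
$$
Order the edges lexicographically by their labels, breaking ties
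arbitrarily.

Let $v_1,\ldots,v_{\ell+r-1}$ be an increasing path, with edges
$h_t=\{v_t,\ldots,v_{t+r-1}\}$, $1\le t\le\ell$. For $i\in\{1,2\}$,
let $u_i(t)$ be the vertex of $h_t$ whose index is congruent to $i$
modulo $r$. Then $u_i(t+1)=u_i(t)$ unless $t\equiv i\pmod r$, in which
case $u_i(t)=v_t$ and $u_i(t+1)=v_{t+r}$. For a string $\sigma$, let
$I_\sigma$ be the set of those $t$ for which the label of $h_t$ begins
with $\sigma$. Since the path is increasing, $I_\sigma$ is an
interval. If $|\sigma|<J$, it consists of $I_{\sigma0}$ followed by
$I_{\sigma1}$.

Let $|\sigma|<J$ and $a\in\{0,1\}$. If $t$ and $t+1$ both lie in
$I_{\sigma a}$, then the definition of the labels gives
$b_{v_t}(\sigma)=b_{v_{t+r}}(\sigma)$. Hence $b_{u_i(t)}(\sigma)$ has
the same value for all $t\in I_{\sigma a}$. Denote this value by
$\beta_i(\sigma a)$. If $I_{\sigma0}$ or $I_{\sigma1}$ is empty,
choose the undefined values so that
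$\beta_i(\sigma0)=\beta_i(\sigma1)$. This defines two patterns,
$\beta_1$ and $\beta_2$.

Every string $\sigma$ of length less than $J$ is still for at least
one of them. This is clear if $I_{\sigma0}$ or $I_{\sigma1}$ is empty.
Otherwise let $t$ be the last element of $I_{\sigma0}$. Then
$t+1\in I_{\sigma1}$, and $u_i(t)=u_i(t+1)$ for at least one
$i\in\{1,2\}$.

Take any edge $h_t$, with label $s_1\ldots s_J$. For some
$i\in\{1,2\}$, at least $J/2$ of the proper prefixes of this label are
still for $\beta_i$. By the definition of $\beta_i$, the function
$b_{u_i(t)}$ satisfies (\ref{fit}) along the label. So
$u_i(t)\in U(\beta_i)$. We have shown that every edge of the path
meets $U(\beta_1)\cup U(\beta_2)$. A vertex lies in at most $r$ edges
of the path, and (\ref{small}) gives $\ell\le16rn/J\le33rn/\log n$ for
large $n$. \qed

\section{Discussion}

\noindent{\bf 1.} The gap between the two parts of Theorem \ref{th1}
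is a factor of order $\log^2n$, and we leave open how to close it. In
the first part, one logarithm is the size $K$ of the largest random
term. A second comes from paying for these terms at each of the $L+1$
levels, and a third from adding up the blocked moves over the levels.
The assumption $r\ge3$ was used only to simplify the constant.

\medskip

\noindent{\bf 2.} One can also fix the length of the path and ask for
the largest possible number of edges. Without an ordering, an
$r$-graph with no tight path of length $k$ has $O(kn^{r-1})$ edges
(see \cite{FJK}). With an ordering, the dependence on $k$ is
superlinear. Let ${\rm ex}_r(n,k)$ be the largest number of edges in
an edge-ordered $r$-graph on $n$ vertices with no increasing tight
path of length $k$.

\begin{thm}\label{th2}
For every $r\ge3$ there are $c,C>0$ such that for all sufficiently
large $k$ and all $n\ge n_0(r,k)$,
$$
c\,k\log k\cdot n^{r-1}\le{\rm ex}_r(n,k)\le
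C\min\{k^2,\ k\log^2k\log n\}\cdot n^{r-1}.
$$
The upper bound holds whenever $r\le k\le n$.
\end{thm}

\Proof Put $s=\lfloor k\log k/(40r)\rfloor$, so that $s\ge k$ for
large $k$. By Part 2 of Theorem \ref{th1}, $K_s^{(r)}$ has an ordering
with no increasing path of length $k$. R\"odl's packing theorem
\cite{Ro85} states that for fixed $s$ and $n\to\infty$, an $n$-set has
$(1-o(1))\binom{n}{r-1}/\binom{s}{r-1}$ subsets of size $s$, no two of
which share $r-1$ elements. Put a copy of the ordered $K_s^{(r)}$ on
each of them, and list the copies one after another. Consecutive edges
of a tight path share $r-1$ vertices, so every path stays within one
copy. The number of edges is $(1-o(1))\frac{s-r+1}{r}\binom{n}{r-1}$,
which proves the lower bound.

The second term of the minimum comes from Part 1 of Theorem \ref{th1}.
For the first, let the leader $P(x,t)$ be a longest increasing path
with end $x$ and time at most $t$, replaced only when a longer one
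appears. Let $y(x,t)$ be its length. Each state has at most $k$
leaders, and each of them blocks at most $k-1$ moves from that state.
An unblocked move satisfies (\ref{gain}) with 1 in place of $K$. The
same count of orbits gives $d(H)\le(k-1)+rk(k-1)\le rk^2$. \qed

It would be interesting to decide whether
${\rm ex}_r(n,k)\le k(\log k)^{O(1)}n^{r-1}$, with no factor $\log n$.

\medskip

\noindent{\bf 3.} The proof of the lower bound compares two edges only
when they contain a common state. It also allows us to forbid repeated
colours as well as repeated vertices. This gives the following more
general statement.

\begin{thm}\label{th3}
Let $3\le r\le k\le n$, and let $H$ be an $r$-graph on $n$ vertices
with $d(H)>288\,r^2k\log^2k\log n$. Suppose that every set
$A\in\partial H$ has its own linear order $<_A$ on the edges
containing it. Suppose also that the edges are coloured so that any
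two edges sharing $r-1$ vertices have different colours. Then $H$ has
a tight path whose edges $h_1,\ldots,h_k$ have distinct colours and
satisfy $h_t<_{h_t\cap h_{t+1}}h_{t+1}$ for all $1\le t<k$.
\end{thm}

\Proof Suppose not, and repeat the proof of Part 1 of Theorem
\ref{th1} for paths of this kind. Time at a state $x$ is now measured
in the order belonging to the underlying set of $x$. The last edge of
a path contains its end, so the time of a path, the family $\cP$ and
the leaders are defined as before. Properties (a)--(c) and estimate
(\ref{changes}) are unchanged.

Call a move blocked also if the colour of its edge occurs on the
leader. The segment of $P_j$ after $P_{j+1}$ has at most $2^j$ edges,
and the moves from a given state have distinct colours. So the bound
on $B(x)$ at most doubles.

For an unblocked move along $e$, inequality (\ref{gain}) now compares
the value at $x'$ just after $e$ with the value at $x$ just before
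$e$, each in its own order. Summing over a free orbit still shows that
the increments at its states caused by $e$ add up to at least $rK$.
These increments telescope at each state separately. The final count
therefore gives at most twice the bound of Theorem \ref{th1}, a
contradiction. \qed

\noindent{\bf 4.} Let $1\le a\le r-2$. Taking every $(r-a)$-th edge of
a tight path gives a path in which consecutive edges overlap in $a$
vertices. Hence every ordering of $K_n^{(r)}$ contains an increasing
path with overlap $a$ and with $\Omega(n/\log^3n)$ edges. Our upper
bound does not carry over to these paths. It relies on consecutive
edges differing in a single vertex, so that their labels determine the
bit of the new vertex from that of the old one. We do not know whether
an increasing path of linear length always exists when $a\le r-2$.

\end{document}
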